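\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rg}{\mathsf{Rg}}
\newcommand{\Lf}{\mathsf{Lf}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\K}{\mathbf{K}}

\begin{document}

\title{Intermediate Logics Simulate All Normal Modal Logics}
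\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\"odel-McKinsey-Tarski translation embeds the intermediate logics into the normal modal logics, and it carries correspondence and canonicity results from the classical to the intuitionistic setting. Its image consists of extensions of S4. This raises the questions (1) whether arbitrary normal modal logics can be embedded in the opposite direction, into the intermediate logics; (2) whether this can be done so that the properties studied in Sahlqvist theory are both preserved and reflected.

We answer both questions in the affirmative. For any finite number of unary modalities, we give a computable translation of modal axioms into axioms of pure intuitionistic propositional logic. A modal logic is canonical, elementarily determined, strongly Kripke complete, or finitely axiomatizable if and only if its translation has the same property. It is globally Kripke complete if and only if its translation is Kripke complete. Inductive axioms are sent to canonical and first-order definable axioms. Hence the canonicity problems for intuitionistic and for modal formulas are many-one equivalent. As an application, we obtain a canonical intermediate logic every axiomatization of which contains infinitely many non-canonical formulas.
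\end{abstract}

\maketitle

\section{Introduction}

Correspondence and canonicity have been central to modal logic since the theorems of Sahlqvist \cite{Sa75} and Fine \cite{Fi75}. The former identifies syntactically a class of axioms which are canonical and first-order definable. The latter says that every logic determined by an elementary class of frames is canonical. Sahlqvist's class was later enlarged to that of the inductive formulas \cite{GV06}, and unified correspondence \cite{CGP14} has extended the theory to intuitionistic logic and many other non-classical logics.

Another route to such results goes through the G\"odel-McKinsey-Tarski (GMT) translation \cite{MT48}. Conradie, Palmigiano and Zhao \cite{CPZ19} use parametric GMT translations to derive correspondence for inductive inequalities from the classical theorem, in all signatures of normal distributive lattice expansions. They derive canonicity in the same way for expansions of bi-intuitionistic logic. De Rudder and Palmigiano \cite{DP21} extend the transfer of canonicity to a class of analytic inductive inequalities in all these signatures.

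All these translations have a classical target, and they place the intermediate logics in a small part of it, among the extensions of S4. In some respects the intermediate logics are indeed better behaved than modal logics. For instance, every intermediate subframe logic is canonical and elementary, while the modal subframe logics GL and Grz are neither \cite{CZ97}. It is therefore natural to ask (1) whether the embedding can be reversed, for arbitrary normal modal logics; (2) whether a reverse embedding can transfer canonicity, first-order determination and completeness in both directions.

Our main result answers both questions. Fix $n\geq 1$, and let $\K$ be the least normal logic with $n$ unary modalities. We define a computable map $\phi\mapsto\phi^\sharp$ from modal formulas to intuitionistic propositional formulas, such that
\[
L=\K\oplus\Gamma\quad\longmapsto\quad L^\sharp=\IPC+\{\phi^\sharp\mid\phi\in\Gamma\}\qquad(\Gamma\neq\varnothing)
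\]
is a well-defined order-embedding of the normal modal logics into the intermediate logics, and for every $L$:
\begin{itemize}
\item $L$ is finitely axiomatizable iff $L^\sharp$ is (Theorem \ref{thm:faithful});
\item $L$ is elementarily determined iff $L^\sharp$ is (Theorem \ref{thm:elementary});
\item $L$ is canonical iff $L^\sharp$ is, and likewise for $\kappa$-canonicity (Theorem \ref{thm:canonical});
\item $L$ is strongly complete iff $L^\sharp$ is, and $L$ is globally Kripke complete iff $L^\sharp$ is Kripke complete (Theorem \ref{thm:complete}).
\end{itemize}
No restriction is placed on the shape of the axioms. In particular, a characterization of the canonical varieties of Heyting algebras would already contain a characterization of the canonical varieties of polymodal algebras. The result is an intuitionistic counterpart of the simulation of polymodal by unimodal logics due to Thomason \cite{Th75} and Kracht and Wolter \cite{KW99}.

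The main obstacle is that the truth of an intuitionistic formula at a point depends only on the points above it. So no term can act as a diamond on the subsets of an antichain. We therefore stack copies of a modal frame, indexed by $\mathbb Z$, and let each diamond map subsets of one copy to subsets of the copy below. Intuitionistic axioms cannot keep these copies isomorphic, because a p-morphism may identify more points high in the stack than low in it. An arbitrary frame for our axioms thus carries a chain of Boolean algebras which grows downwards. We use both ends of this chain. In a Kripke frame, its \emph{intersection} is the complex algebra of a modal frame, and this yields the reflection of completeness. In an Esakia space, its \emph{union} is a modal algebra validating the original axioms, and this yields the preservation results. An Esakia space may also contain many unintended stacks, and the axioms are designed to keep all of them under control.

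The paper is organized as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:reverse} discusses earlier work and shows how to express frame conditions intuitionistically. Section \ref{sec:coded} axiomatizes the frames we need, and Section \ref{sec:translation} defines the translation. The transfer theorems are proved in Sections \ref{sec:corr}, \ref{sec:canon} and \ref{sec:complete}. Section \ref{sec:conclusions} records their limits and some open questions.

\section{Preliminaries on modal and intermediate logics}\label{sec:prelim}

We refer to \cite{BRV01,CZ97} for the standard facts recalled in this section.

\subsection{Logics and their properties}

Modal formulas are built with $\Diamond_1,\dots,\Diamond_n$. A \emph{modal frame} is a tuple $\F=(W,R_1,\dots,R_n)$ with $W\neq\varnothing$, and $\F^+$ is its complex algebra. We let $R_0$ be the identity relation and $\Diamond_0$ the identity map. All algebras are assumed to be nontrivial. The \emph{dual frame} $\A_+$ of a modal algebra $\A$ is its ultrafilter frame. We identify the elements of $\A$ with the clopen subsets of $\A_+$, and put $\A^\delta:=(\A_+)^+$. For intermediate logics, frames are posets, complex algebras are algebras of up-sets, and dual frames are posets of prime filters.

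A modal or intermediate logic is
\begin{itemize}
\item \emph{canonical} if it is valid in the dual frames of all its algebras, and \emph{$\kappa$-canonical}, for an infinite cardinal $\kappa$, if this holds for its algebras of size at most $\kappa$;
\item \emph{elementarily determined} if it is the logic of a class of frames axiomatized by a set of first-order sentences;
\item \emph{strongly complete} if each of its algebras embeds into the complex algebra of one of its frames.
\end{itemize}
The last condition is the algebraic form of strong Kripke completeness in languages with arbitrarily many variables (cf.\ \cite{ZWC01}). A formula has one of these properties if the logic it axiomatizes does.

For a modal logic $L$, we write $\chi\vdash_L\psi$ if every assignment into an $L$-algebra which sends $\chi$ to $\top$ also sends $\psi$ to $\top$. The logic is \emph{globally Kripke complete} if every failure of $\chi\vdash_L\psi$ is witnessed in the complex algebra of an $L$-frame. In the presence of a deduction theorem this is the same as Kripke completeness. That is the case for extensions of K4, for logics with a universal modality, and for intermediate logics.

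\begin{prop}[Goldblatt]\label{prop:goldblatt}
A modal or intermediate logic is elementarily determined iff it is valid in every ultraproduct of dual frames of its algebras.
\end{prop}
\begin{proof}
If the logic is valid in these ultraproducts, then it is determined by them, and they form a class closed under ultraproducts up to isomorphism. Such a class has the same logic as the least elementary class containing it \cite[Theorem 2.1]{Go16}. This also applies to posets, via the GMT translation.

Conversely, an elementarily determined modal logic is valid in an elementary class which contains the dual frames of all its algebras (\cite{Go95}; see also \cite[Section 1]{Go16}). If an elementary class of posets determines an intermediate logic $\Lambda$, then its modal logic $N$ is a modal companion of $\Lambda$. So $N$ is contained in the greatest companion of $\Lambda$, which is the logic of the Boolean envelopes of the $\Lambda$-algebras \cite[Chapter 9]{CZ97}. A Heyting algebra and its envelope have the same dual frame, so the modal case applied to $N$ gives the claim.
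\end{proof}

\subsection{General frames}\label{ssec:general}

A \emph{general frame} is a poset $X$ together with a Heyting subalgebra of its algebra of up-sets. The Boolean combinations of members of this subalgebra are the \emph{admissible} sets. They are closed under downward closure, since for up-sets $U,U'$,
\begin{equation}\label{eq:gmt}
\dn(U\setminus U')=X\setminus(U\to U').
\end{equation}
This is the identity which underlies the GMT translation. It implies that an embedding between the Heyting algebras of two general frames extends to a Boolean embedding of their admissible sets which commutes with $\dn$.

A set $C$ is \emph{convex} if $x\leq y\leq z$ and $x,z\in C$ imply $y\in C$. Then $\dn C\setminus C$ is a down-set. So the admissible convex sets are exactly the differences of two admissible up-sets. We say that $x$ \emph{sees} $y$ if $x\leq y$. A \emph{cone} of $X$ is a set $\up x$, equipped with the traces of the admissible up-sets.

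Two kinds of general frame are of particular interest, and both are closed under taking cones. In a \emph{Kripke frame}, all up-sets, hence all convex sets, are admissible. In an \emph{Esakia space}, the admissible sets are the clopen sets. There, $x\not\leq y$ is always witnessed by a clopen up-set, the clopen convex sets form a base, and $\up C$ is closed whenever $C$ is closed.

\section{Reversing the GMT translation}\label{sec:reverse}

In this section we place the problem in context, and collect three lemmas which allow us to specify intuitionistic axioms by describing their frames.

\subsection{Brief history}

Thomason \cite{Th75} simulated tense logics by unimodal logics. Kracht and Wolter \cite{KW99} showed that a simulation of this kind preserves and reflects a long list of properties, including completeness and canonicity. Goguadze, Piazza and Venema \cite{GPV03} treated polyadic operators. These simulations use non-transitive frames. There are also translations of S4 into intuitionistic logic \cite{Fe06,GT19}, but they concern theoremhood in the two base systems. We are not aware of an earlier simulation of all normal modal logics which preserves and reflects canonicity and has the intermediate logics, or even the extensions of K4, as its target.

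Several ingredients of our construction have a history of their own. A descending ladder which defines an infinite antichain, with an ascending chain underneath, is the pattern of Fine's incomplete extension of S4 \cite{Fi74}, adapted to intermediate logics by Shehtman \cite{Sh77}. Our ladder is that of Rieger and Nishimura. Naming parts of a frame by a rigid finite configuration is a familiar device in undecidability proofs (cf.\ \cite{CZ97}). Modal algebras are presented as chains of Boolean algebras in Ghilardi's theory of normal forms \cite{Gh95}. Below, Lemma \ref{lem:relations} is a standard Sahlqvist argument, and Lemma \ref{lem:patterns} is a variant of the argument for the canonicity of intermediate subframe logics (cf.\ \cite{CZ97}).

\subsection{Semantic analysis}

\emph{Terms} are built from variables by the Boolean operations, $\dn$ and $\exists$, where $\exists C=X$ if $C\neq\varnothing$ and $\exists\varnothing=\varnothing$. A \emph{statement} is a Boolean combination of equations between terms. A \emph{sentence} is the universal closure of a statement, with the variables ranging over admissible convex sets.

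\begin{lemma}\label{lem:sentences}
From any sentence one can compute an intuitionistic formula which is valid in a general frame iff the sentence holds in all its cones.
\end{lemma}
\begin{proof}
Eliminate $\exists$ by case distinctions, and replace each variable by the difference of two variables ranging over admissible up-sets. By \eqref{eq:gmt}, every term is now a finite union of differences of Heyting terms. So every equation is equivalent to one of the form $\alpha=\top$, with $\alpha$ a Heyting term. The sentence becomes a conjunction of clauses
\[
\alpha=\top\ \Rightarrow\ (\alpha_1=\top\text{ or }\cdots\text{ or }\alpha_r=\top).
\]
A formula is true throughout $\up x$ iff it is true at $x$. Hence this clause holds in all cones iff $\alpha\to\alpha_1\vee\dots\vee\alpha_r$ is valid.
\end{proof}

We write $Q;Q'$ for the relation `first $Q$, then $Q'$', and put $\dia{Q}C:=\{x\mid Q[x]\cap C\neq\varnothing\}$. A \emph{path relation} is a finite composite of the relations $\leq$, $\nabla:=X\times X$, and $\id_Z$ with $Z$ admissible. For a path relation $Q$, the set $\dia{Q}p$ is given by a term in $p$ and the sets $Z$.

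\begin{lemma}\label{lem:relations}
For path relations $Q,Q',Q''$ on a Kripke frame or an Esakia space, the condition
\begin{equation}\label{eq:star}
\forall x,y,z\ (xQy\text{ and }xQ'z\ \Rightarrow\ yQ''z)
\end{equation}
holds iff $\dia{Q'}p\cap\dia{Q}(X\setminus\dia{Q''}p)=\varnothing$ for every admissible convex $p$.
\end{lemma}
\begin{proof}
The direction from left to right is immediate. Suppose that $xQy$, $xQ'z$ and $z\notin Q''[y]$. There is an admissible convex $p$ which contains $z$ and misses $Q''[y]$: in a Kripke frame take $\{z\}$, and in an Esakia space use that $Q''[y]$ is closed. Then $x$ lies in the intersection.
\end{proof}

Taking $Q=\id_X$ in \eqref{eq:star}, we obtain all inclusions between path relations. In particular, we can express the following:
\begin{center}
\begin{tabular}{ll}
$Z$ has at most one point & $\id_Z;\nabla;\id_Z\subseteq\id_X$\\
$Z$ is an antichain & $\id_Z;{\leq};\id_Z\subseteq\id_X$\\
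$Z'\subseteq\up Z$ & $\nabla;\id_{Z'}\subseteq\nabla;\id_Z;{\leq}$\\
each point of $Z$ sees all of $Z'$ & $\id_Z;\nabla;\id_{Z'}\subseteq{\leq}$\\
each point of $Z$ sees all of $\up Z'\setminus Z'$ & $\id_Z;\nabla;\id_{Z'};{\leq};\id_{X\setminus Z'}\subseteq{\leq}$.
\end{tabular}
\end{center}
Taking $Q=Q'$ and $Q''=\id_X$, we can express that $Q$ is a partial function.

Let $P$ be a finite poset. A \emph{$P$-pattern} in $K\subseteq X$ is a family $(z_q)_{q\in P}$ of nonempty subsets of $K$ such that $z_q\subseteq\dn z_{q'}$ if $q\leq q'$, and $z_q\cap\dn z_{q'}=\varnothing$ otherwise. So being a pattern is a statement, and the components of a pattern are disjoint. A pattern is \emph{admissible} if its components are admissible and convex, and \emph{thin} if they are singletons. Thin patterns are just order-embeddings of $P$, which we call \emph{copies} of $P$. If $P$ is a disjoint union of chains, then every $P$-pattern contains a copy of $P$, as we see by choosing points upwards along each chain.

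\begin{lemma}\label{lem:patterns}
Let $K$ be an admissible convex subset of a Kripke frame or an Esakia space. If $K$ contains a $P$-pattern, then it contains an admissible one. If all admissible $P$-patterns in $K$ are thin, then all $P$-patterns in $K$ are thin and admissible.
\end{lemma}
\begin{proof}
Any finitely many points of a pattern lie in a subpattern with finite components. So it suffices to enlarge a pattern $(z_q)$ with finite components to an admissible one. For each $q$, no point of $\bigcup_{q'\geq q}z_{q'}$ sees a point of $\bigcup_{q'\not\geq q}z_{q'}$. Choose an admissible up-set $U_q$ containing the first of these finite sets and missing the second. Define, from the top of $P$ downwards,
\[
y_q:=\Big(K\cap\bigcap_{q'\leq q}U_{q'}\cap\bigcap_{q'>q}\dn y_{q'}\Big)\setminus\bigcup_{q'\not\leq q}U_{q'}.
\]
These sets are admissible and convex, and $z_q\subseteq y_q$. If $q\not\leq q'$, then $y_q\subseteq U_q$ and $y_{q'}\cap U_q=\varnothing$. Hence $(y_q)$ is a pattern.
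\end{proof}

\section{Coded frames}\label{sec:coded}

In this section we first turn each modal frame into a poset. We then isolate the properties of these posets which we need, and show that a single intuitionistic formula expresses them.

\subsection{The poset associated with a modal frame}

Put $m:=2n+8$. Let $\M$ be the disjoint union of chains $M_0,\dots,M_{2m+1}$, where $M_v$ has $3m+1+v$ points and least point $\mu_v$. For $i\in\mathbb Z$, let $\|i\|:=i$ if $i\geq0$, and $\|i\|:=-i-1$ otherwise.

\begin{definition}\label{def:PF}
For a modal frame $\F$, the poset $\PP(\F)$ has the following points, where $i\in\mathbb Z$, $j\in\mathbb N$, $0\leq k\leq n$ and $w\in W$.
\begin{itemize}
\item The \emph{rungs} $r_j$, with $r_j<r_{j'}$ iff $j'\leq j-2$.
\item The \emph{leaves} $\ell_w$.
\item The \emph{teeth} $t^k_{i,w}$. This tooth has \emph{index} $i$, and sees $\ell_w$ and $r_0,\dots,r_{\|i\|}$.
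\item The points $x_{i,w}$ and $e^k_{i,w}$ of the \emph{tower}. They form antichains $X_i:=\{x_{i,w}\mid w\in W\}$ and $E_i:=\{e^k_{i,w}\mid k\leq n,\ w\in W\}$, stacked in the order $\dots,X_i,E_i,X_{i+1},\dots$. Between adjacent antichains we put
\begin{equation}\label{eq:adjacent}
x_{i,w}<e^k_{i,w'}\text{ iff }w=w',\qquad e^k_{i,w}<x_{i+1,w'}\text{ iff }wR_kw'.
\end{equation}
Each point sees all points which are at least two antichains higher, and all leaves and rungs. Moreover, $x_{i,w}$ sees all teeth of index $\geq i$, while $e^k_{i,w}$ sees $t^k_{i,w}$ and all teeth of index $>i$.
\item A \emph{root}, which sees everything, and the points of $\M$, called \emph{markers}.
\end{itemize}
Partition the non-markers into sets $K_0,\dots,K_m$ as follows. The set $K_0$ consists of the root, and $K_1$ is the tower. Next come, in a fixed order, the $2n+2$ sets
\[
T^{+,k}:=\{t^k_{i,w}\mid i\geq0,\ w\in W\},\qquad T^{-,k}:=\{t^k_{i,w}\mid i<0,\ w\in W\}.
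\]
Then $K_{m-4}$ is the set of leaves, $K_{m-3}:=\{r_j\mid j\geq3\}$, and $K_{m-j}:=\{r_j\}$ for $j\leq2$. Each point of $K_u$ sees the chains $M_v$ with $v\geq u$. There are no other strict comparabilities.
\end{definition}

This is a partial order. Indeed, two steps in the tower skip an antichain, the set of visible teeth shrinks as one goes up, and the number $u$ does not decrease along the order.

The markers serve to name the sets $K_u$. The rungs can be enumerated by iterating a term. Each rung identifies some teeth, and these identify the antichains of the tower. The leaves allow one set to be read at all heights of the tower at once.

\subsection{The defining conditions}

Now let $X$ be any rooted poset with a distinguished copy of $\M$, whose points we again call markers. For $0\leq u\leq m$, and with $\dn\mu_{-1}:=\varnothing$, put
\[
K_u:=(\dn\mu_u\cap\dn\mu_{2m+1})\setminus\dn\mu_{u-1}.
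\]
As above, we write $T^{\pm,k}$ for $K_2,\dots,K_{2n+3}$. We put $T^\pm:=\bigcup_kT^{\pm,k}$, $\Lf:=K_{m-4}$ and $\Rg:=K_{m-3}\cup\dots\cup K_m$. A \emph{step} is a pattern $\rho=(a,b,c)$ in $\Rg$ for the three-element poset in which the third element is below the first and the second is incomparable with both. Put
\[
\rho_0:=(K_m,K_{m-1},K_{m-2}),\qquad\rho':=\big(b,\ c,\ (\Rg\cap\dn a\cap\dn b)\setminus\dn c\big).
\]
The first three conditions are the following.
\begin{enumerate}[label=(C\arabic*)]
\item The markers form an up-set, and every other point lies in some $K_u$. A point of $K_u$ sees $\mu_v$ for $v\geq u$, and sees no point of $M_v$ for $v<u$. The set $K_0$ has one point.
\item No $K_u$ contains a copy of $\mathbf4+\mathbf4$, the disjoint union of two four-element chains.
\item Every step is thin, and $\rho_0$ is a step. The map $\rho\mapsto\rho'$ sends steps to steps, is injective on steps, and does not take the value $\rho_0$ on them.
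\end{enumerate}
By (C1), the sets $K_u$ partition the non-markers, $K_0$ consists of the root, and each $K_0\cup\dots\cup K_u$ is a down-set. In particular $\Rg$ is convex.

A \emph{position} is a pair $i=(\varepsilon,\rho)$ of a sign and a step. It is \emph{negative} if $\varepsilon$ is $-$. We define a partial successor operation by
\[
(+,\rho)+1:=(+,\rho'),\qquad(-,\rho')+1:=(-,\rho),\qquad(-,\rho_0)+1:=(+,\rho_0).
\]
By (C3), it is well defined and injective. It has no cycles, because the first point of $\rho''$ is strictly below that of $\rho$. So its connected components, which we call \emph{lines}, are copies of intervals of $\mathbb Z$. The \emph{principal} line is that of $0:=(+,\rho_0)$, and we identify it with $\mathbb Z$. A line is \emph{negative} if it contains a negative position. Such a line has no least position, and its sufficiently low positions are all negative. The principal line is negative in this sense.

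For a position $i=(\varepsilon,(a,b,c))$ and $0\leq k\leq n$, put
\begin{align*}
T_i^k&:=(T^{\varepsilon,k}\cap\dn a)\setminus\dn b, &
T_{<i}&:=\begin{cases}T^-\cup(T^+\setminus\dn a)&\text{if $\varepsilon$ is $+$,}\\ T^-\cap\dn b&\text{if $\varepsilon$ is $-$,}\end{cases}\\
D_i&:=K_0\cup(K_1\cap\dn T_{<i}), &
X_i&:=(K_1\cap\dn T_i^0\cap\dn T_i^1)\setminus D_i,\\
E_i^k&:=(K_1\cap\dn T_i^k)\setminus(D_i\cup X_i), &
E_i&:=E_i^0\cup\dots\cup E_i^n.
\end{align*}
The sets $X_i$ and $E_i$ are the \emph{layers}. The parts of the tower below and above a layer $N$ are given by
\[
D(X_i):=D_i,\qquad D(E_i):=D_i\cup X_i,\qquad U(N):=K_1\setminus(D(N)\cup N).
\]
By construction, $D(N)$ and $D(N)\cup N$ are down-sets, and $D(N)\cap N=\varnothing$. Finally, we define path relations $Q_i^k\subseteq X_i\times X_{i+1}$ (when $i+1$ exists) and $S_i\subseteq X_i\times\Lf$ by
\begin{align*}
x\,Q_i^k\,y\quad&\text{iff}\quad x\leq e\leq y\text{ for some }e\in E_i^k,\\
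x\,S_i\,y\quad&\text{iff}\quad x\leq e\leq t\leq y\text{ for some }e\in E_i^0\text{ and }t\in T_i^0.
\end{align*}
Each of the remaining conditions is required whenever the positions it mentions exist.
\begin{enumerate}[label=(C\arabic*),start=4]
\item The sets $X_i,E_i^0,\dots,E_i^n$ are nonempty and pairwise disjoint, and every layer is an antichain. We have $D_{i+1}=D_i\cup X_i\cup E_i$. If $i\neq j$, then $D_i\cup X_i\cup E_i\subseteq D_j$ or $D_j\cup X_j\cup E_j\subseteq D_i$.
\item For every layer $N$, each point of $D(N)$ sees each point of $U(N)\cup(\up N\setminus N)$.
\item If $i+1$ exists, then $\leq$ restricts to surjective functions $X_i\to E_i^k$ for all $k$, and $E_i^0\to X_{i+1}$. If $i+2$ exists, then $Q_i^0;Q_{i+1}^k=Q_i^k;Q_{i+1}^0$.
\item $S_i=Q_i^0;S_{i+1}$.
\end{enumerate}
By (C4), the layers of all lines are pairwise disjoint, and are linearly ordered by putting $N\prec N'$ iff $D(N)\cup N\subseteq D(N')$. In that case $N'\subseteq U(N)$. The layers $X_i\prec E_i\prec X_{i+1}$ are consecutive in this order. By (C6), each $Q_i^0$ is a surjective function.

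\begin{definition}
A rooted poset is \emph{coded} if it has a copy of $\M$ satisfying (C1)--(C7). It is \emph{blank} if it has no copy of $\M$. The same words apply to general frames on these posets.
\end{definition}

\begin{lemma}\label{lem:standard}
The poset $\PP(\F)$ is coded, and its only line is the principal one. Its layers are those of Definition \ref{def:PF}. Moreover, $x_{i,w}\,Q_i^k\,x_{i+1,w'}$ iff $wR_kw'$, and $S_i[x_{i,w}]=\{\ell_w\}$.
\end{lemma}
\begin{proof}
The two definitions of $K_u$ agree, and (C1) holds. No point of any $K_u$ is incomparable with all points of a four-element chain in $K_u$, so (C2) holds.

Let $(a,b,c)$ be a step and $r_j\in b$. The only rungs incomparable with $r_j$ are $r_{j-1}$ and $r_{j+1}$. Hence $a=\{r_{j-1}\}$ and $c=\{r_{j+1}\}$, and then $b=\{r_j\}$. So the steps are the triples $\rho_j:=(\{r_j\},\{r_{j+1}\},\{r_{j+2}\})$. The only rung seeing $r_j$ and $r_{j+1}$ but not $r_{j+2}$ is $r_{j+3}$. Thus $\rho_j'=\rho_{j+1}$, and (C3) follows.

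The positions $(+,\rho_j)$ and $(-,\rho_j)$ are the integers $j$ and $-j-1$. We find that $T_i^k=\{t^k_{i,w}\mid w\in W\}$, and that $T_{<i}$ is the set of teeth of index less than $i$. So $D_i$ consists of the root and the antichains of the tower below $X_i$. It follows that $X_i$ is as in Definition \ref{def:PF}, and that $E_i^k=\{e^k_{i,w}\mid w\in W\}$. The remaining claims and (C4)--(C7) can now be read off that definition.
\end{proof}

\subsection{Axiomatizing coded frames}

\begin{lemma}\label{lem:rigid}
In a coded poset, the distinguished copy of $\M$ is the only $\M$-pattern, and every proper cone is blank.
\end{lemma}
\begin{proof}
Suppose that some copy of $\M$ contains a non-marker $x$. The $2m+1$ chains of this copy which do not contain $x$ consist of points incomparable with $x$. So they avoid the root and the chains $M_v$ with $v\geq m$. No two of them meet the same $M_v$, so at most $m$ of them contain a marker. Each of the others has more than $3m$ points in $K_1\cup\dots\cup K_m$, hence four points in a single $K_u$. By (C2), no two of them do so in the same $K_u$. This accounts for at most $2m$ chains, a contradiction. Since $\M$ has no nontrivial automorphism, its copy is unique.

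Every $\M$-pattern therefore contains the distinguished copy componentwise. Any further point of the pattern would be a non-marker. It would see both $\mu_{2m}$ and $\mu_{2m+1}$, which the definition of a pattern forbids. Finally, only the root sees both $\mu_0$ and $\mu_{2m+1}$, so proper cones are blank.
\end{proof}

\begin{prop}\label{prop:beta}
There is an intuitionistic formula $\beta$ with the following properties.
\begin{enumerate}
\item A Kripke frame or an Esakia space validates $\beta$ iff each of its cones is blank or coded.
\item In a coded Esakia space, the markers and all steps are admissible. Hence so are all the sets defined from them above.
\item The coded posets are defined by a first-order sentence, and so are the posets validating $\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the following assertion: every admissible $\M$-pattern is thin and satisfies (C1)--(C7), where (C2) is read as the absence of admissible $(\mathbf4+\mathbf4)$-patterns, and all quantifiers over steps are restricted to admissible steps.

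All sets occurring in it are given by terms in the components of the pattern and of the steps. A quantifier over positions is a quantifier over three sets, together with a case distinction on the sign. The relation $j=i+1$ is a statement. So the assertion is a finite conjunction of universally quantified implications. In each of them the antecedent is a statement, and the consequent is a statement or an instance of \eqref{eq:star}. By Lemma \ref{lem:relations}, the assertion is equivalent to a sentence on Kripke frames and Esakia spaces. Let $\beta$ be the formula which Lemma \ref{lem:sentences} provides for this sentence.

Suppose that $\beta$ is valid, and consider a cone which is not blank. By Lemma \ref{lem:patterns} it has an admissible $\M$-pattern, which is then thin. By the same lemma, applied to the sets $K_u$ and $\Rg$, condition (C2) holds and all steps are thin and admissible. So the cone is coded, and its markers and steps are admissible. Conversely, if all cones are blank or coded, then the underlying Kripke frame validates $\beta$, by Lemma \ref{lem:rigid}. This proves (1) and (2).

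For (3), note that a step which is not thin contains such a step with at most five points. So the thinness of all steps is a first-order condition. Thin steps are triples of points, and all the sets and relations above are first-order definable from these triples and the markers.
\end{proof}

\section{The translation}\label{sec:translation}

\subsection{Evaluating modal formulas on layers}

Let $X$ be coded, let $i,\dots,i+d$ be positions, and let $V$ assign subsets of $X$ to the variables. For a modal formula $\phi$ of modal depth at most $d$, we define $[\phi]_i^d\subseteq X_i$ by
\[
[p]_i^0:=X_i\cap V(p),\qquad[p]_i^{d+1}:=\dia{Q_i^0}[p]_{i+1}^d,\qquad[\Diamond_k\psi]_i^{d+1}:=\dia{Q_i^k}[\psi]_{i+1}^d,
\]
with the Boolean connectives computed in the powerset of $X_i$. The predecessors of a negative position, and the successors of $0$, are obtained by iterating $\rho\mapsto\rho'$. So the sets in the next definition are given by terms.

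\begin{definition}
Let $\phi$ have modal depth $d$. Then $\phi^\sharp$ is the conjunction of $\beta$ with the formula provided by Lemma \ref{lem:sentences} for the sentence
\begin{quote}
for every $\M$-pattern, every negative position $j$ and every $V$, we have $[\phi]_{j-d}^d=X_{j-d}$.
\end{quote}
Let $d$ be the larger of the depths of $\chi$ and $\psi$. Then $(\chi/\psi)^\flat$ is the formula provided by Lemma \ref{lem:sentences} for the sentence
\begin{quote}
for every $\M$-pattern and every $V$: if $[\chi]_0^d=X_0$ under the valuation $p\mapsto\dia{S_d}V(p)$, then $[\psi]_0^d=X_0$ under this valuation.
\end{quote}
For a normal modal logic $L$, we put $L^\sharp:=\IPC+\{\phi^\sharp\mid\phi\in L\}$.
\end{definition}

Blank frames validate all these formulas. In particular, $L^\sharp$ is consistent.

A \emph{cover} of an interval of positions by a modal frame $\F$ is a family of surjections $h_i\colon W\to X_i$ such that
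\[
h_{i+1}[R_k[w]]=Q_i^k[h_i(w)]\qquad(w\in W,\ 0\leq k\leq n).
\]
It follows that $h_i^{-1}\dia{Q_i^k}Z=\Diamond_kh_{i+1}^{-1}Z$ for every set $Z$. So, by induction and for every $V$,
\begin{equation}\label{eq:cover}
h_i^{-1}[\phi]_i^d\text{ is the truth set of $\phi$ in $\F$ under the valuation }p\mapsto h_{i+d}^{-1}V(p).
\end{equation}
In particular, if $\F\models\phi$, then $[\phi]_i^d=X_i$ for every $V$. The converse holds if the cover is \emph{bijective}, that is, if all $h_i$ are bijections.

\subsection{From coded frames to modal algebras}

The next two propositions describe the union and the intersection mentioned in the introduction.

\begin{prop}\label{prop:union}
Let $X$ be a coded Esakia space. For each negative line $\lambda$, there are a modal algebra $\A_\lambda$ and a cover $(h_i)_{i\in\lambda}$ of $\lambda$ by $(\A_\lambda)_+$, such that the elements of $\A_\lambda$ are exactly the sets $h_i^{-1}Z$ with $i\in\lambda$ and $Z\subseteq X_i$ clopen. Moreover,
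\[
X\models\phi^\sharp\quad\text{iff}\quad\A_\lambda\models\phi\text{ for every negative line }\lambda.
\]
\end{prop}
\begin{proof}
Each $X_i$ is a Stone space. Each surjection $Q_i^0\colon X_i\to X_{i+1}$ is continuous, since $\dia{Q_i^0}$ preserves clopen sets. Let $W$ be the inverse limit of these maps for $i\in\lambda$, with projections $h_i$. Then $W$ is a Stone space, the $h_i$ are surjective, and the clopen subsets of $W$ are as stated. For $\xi,\eta\in W$, put
\[
\xi R_k\eta\quad\text{iff}\quad\xi_i\,Q_i^k\,\eta_{i+1}\text{ whenever }i,i+1\in\lambda.
\]
Each $R_k[\xi]$ is closed. The relation $R_0$ is the identity, since $\lambda$ has no least position.

To see that $(h_i)$ is a cover, let $\xi_i\,Q_i^k\,\eta_{i+1}$ for some point $\eta_{i+1}\in X_{i+1}$. We must extend this point to a thread $\eta\in R_k[\xi]$. Since $\xi_{i-1}\,Q_{i-1}^0\,\xi_i\,Q_i^k\,\eta_{i+1}$, condition (C6) gives $\eta_i$ with $\xi_{i-1}\,Q_{i-1}^k\,\eta_i\,Q_i^0\,\eta_{i+1}$. We continue downwards in this way. If $i+2$ exists, let $\eta_{i+2}$ be the image of $\eta_{i+1}$ under $Q_{i+1}^0$. Then (C6) gives $\xi_{i+1}\,Q_{i+1}^k\,\eta_{i+2}$, and we continue upwards.

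Hence $\Diamond_kh_i^{-1}Z=h_{i-1}^{-1}\dia{Q_{i-1}^k}Z$ is clopen whenever $Z$ is. So $(W,R_1,\dots,R_n)$ is a descriptive frame, and we let $\A_\lambda$ be its algebra of clopen sets. Any finitely many elements of $\A_\lambda$ have the form $h_j^{-1}Z$ for a common negative position $j$. Subsets of the antichain $X_j$ are convex. So the last claim follows from \eqref{eq:cover}.
\end{proof}

For a coded Kripke frame $X$, let $\B(X)$ be the set of sequences $Z=(Z_i)_{i\in\mathbb Z}$, indexed by the principal line, such that $Z_i\subseteq X_i$ and $Z_i=\dia{Q_i^0}Z_{i+1}$ for all $i$. We equip it with the coordinatewise Boolean operations and with
\[
(\Diamond_kZ)_i:=\dia{Q_i^k}Z_{i+1}.
\]
By (C7), each $C\subseteq X$ determines an element $\widetilde C:=(\dia{S_i}C)_{i\in\mathbb Z}$ of $\B(X)$.

\begin{prop}\label{prop:intersection}
Let $X$ be a coded Kripke frame.
\begin{enumerate}
\item $\B(X)$ is isomorphic to the complex algebra of a modal frame.
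\item If $X\models\phi^\sharp$, then $\B(X)\models\phi$.
\item Let $\chi$ have depth at most $d$. The assignment $p\mapsto\widetilde{V(p)}$ sends $\chi$ to $\top$ iff $[\chi]_0^d=X_0$ under the valuation $p\mapsto\dia{S_d}V(p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $\dia{Q_i^0}$ takes preimages under a surjection, so it is an injective complete Boolean homomorphism. Hence $\B(X)$ is a complete subalgebra of a product of powerset algebras, and so it is complete and atomic. Moreover, each of its elements is determined by any one coordinate. By (C6),
\[
\dia{Q_i^0}\dia{Q_{i+1}^k}Z_{i+2}=\dia{Q_i^k}\dia{Q_{i+1}^0}Z_{i+2}=\dia{Q_i^k}Z_{i+1},
\]
so $\Diamond_k$ maps $\B(X)$ into itself. It preserves arbitrary joins, and (1) follows.

By induction on $\phi$, the $i$th coordinate of the value of $\phi$ under an assignment into $\B(X)$ is $[\phi]_i^d$, computed from the $(i+d)$th coordinates of the assignment. Taking $i=-1-d$ gives (2), and taking $i=0$ gives (3).
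\end{proof}

\subsection{From modal algebras to Heyting algebras}

Let $\A$ be a modal algebra. Call the sets $\Lf$, $T_i^k$, $X_i$ and $E_i^k$ the \emph{sorts} of $\PP(\A_+)$. Each sort is a copy of the universe of $\A_+$. Consider the least family of subsets of $\PP(\A_+)$ which is closed under the Boolean operations and $\dn$, and which contains the singletons of all markers and rungs and the copy of each $a\in\A$ in each sort. Let $\HH(\A)$ be the Heyting algebra of up-sets in this family. Then $|\HH(\A)|\leq|\A|+\aleph_0$. The generators are convex, so the family consists exactly of the admissible sets of the resulting general frame, which we denote by $\PP(\A)$.

\begin{prop}\label{prop:HA}
For every modal algebra $\A$:
\begin{enumerate}
\item $\HH(\A)\models\phi^\sharp$ iff $\A\models\phi$.
\item $\HH(\A)\models(\chi/\psi)^\flat$ iff every assignment into $\A$ which sends $\chi$ to $\top$ sends $\psi$ to $\top$.
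\item The dual space of $\HH(\A)$ is coded. Its only line is the principal one, and this has a bijective cover by $\A_+$.
\item $\HH(\A)^\delta\models\phi^\sharp$ iff $\A^\delta\models\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
The order from one sort to another is empty, total, or a copy of some $R_k$. For a fixed first sort, the order is empty or total for all but finitely many second sorts. A point outside the sorts is seen by all or by none of the points of a sort. So the sets whose traces on all sorts are copies of elements of $\A$ are closed under $\dn$, as well as under the Boolean operations. It follows that the admissible subsets of a sort are exactly the copies of the elements of $\A$. Now (1) and (2) follow from Lemmas \ref{lem:standard} and \ref{lem:rigid} and from \eqref{eq:cover}.

Let $X$ be the dual space of $\HH(\A)$. It is rooted, because $\top$ is join-prime, and it validates $\beta$. The isomorphism between the admissible sets of $\PP(\A)$ and those of $X$ commutes with all terms. So it matches the admissible $\M$-patterns, the admissible steps, and the sets defined from them. By Proposition \ref{prop:beta}, $X$ is coded and has only one line. The clopen subsets of each layer $X_i$ of $X$ form a copy of $\A$, so Stone duality gives homeomorphisms $h_i\colon\A_+\to X_i$. Under these, $\dia{Q_i^k}$ acts on clopen sets as $\Diamond_k$. Therefore the closed sets $h_{i+1}[R_k[w]]$ and $Q_i^k[h_i(w)]$ meet the same clopen sets, and hence are equal. This proves (3), and (4) follows by \eqref{eq:cover}.
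\end{proof}

\begin{theorem}[Faithfulness]\label{thm:faithful}
Let $L=\K\oplus\Gamma$ with $\Gamma\neq\varnothing$.
\begin{enumerate}
\item $L^\sharp=\IPC+\{\phi^\sharp\mid\phi\in\Gamma\}$.
\item $\phi\in L$ iff $\phi^\sharp\in L^\sharp$, and $\chi\vdash_L\psi$ iff $(\chi/\psi)^\flat\in L^\sharp$.
\item $L$ is finitely axiomatizable iff $L^\sharp$ is.
\end{enumerate}
In particular, $L\mapsto L^\sharp$ is an order-embedding which preserves nonempty joins.
\end{theorem}
\begin{proof}
(1) By Propositions \ref{prop:beta} and \ref{prop:union}, an Esakia space validates the translations of the members of $\Gamma$ iff each of its cones is blank, or is coded with all its algebras $\A_\lambda$ validating $\Gamma$. This condition is the same for $\Gamma$ and for $L$.

(2) If $\phi\notin L$ or $\chi\nvdash_L\psi$, take an $L$-algebra $\A$ witnessing this. By Proposition \ref{prop:HA}, $\HH(\A)$ is an $L^\sharp$-algebra refuting the corresponding translation. If $\phi\in L$, then $\phi^\sharp\in L^\sharp$ by definition. Suppose that $\chi\vdash_L\psi$. In a coded Esakia space for $L^\sharp$, the algebra $\A_\lambda$ of the principal line is an $L$-algebra. So $(\chi/\psi)^\flat$ is valid there, by \eqref{eq:cover}. Hence it is valid in every Esakia space for $L^\sharp$.

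(3) One direction follows from (1). If $L^\sharp$ is finitely axiomatizable, then it is axiomatized by the translations of the members of some finite nonempty $\Gamma_0\subseteq L$. By (1) and (2), $L=\K\oplus\Gamma_0$.
\end{proof}

\section{Correspondence via simulation}\label{sec:corr}

In this section we transfer first-order descriptions of logics. Recall that the positions, layers and relations $Q_i^k$ of a coded poset are first-order definable, uniformly in the poset. By {\L}o\'s's theorem they are computed factorwise in ultraproducts. Moreover, an ultraproduct of covers of intervals of a fixed finite length is again a cover.

\begin{theorem}[Elementary determination via simulation]\label{thm:elementary}
A normal modal logic $L$ is elementarily determined iff $L^\sharp$ is.
\end{theorem}
\begin{proof}
We use Proposition \ref{prop:goldblatt} throughout. Suppose that $L$ is elementarily determined, and let $Y$ be an ultraproduct of dual frames of $L^\sharp$-algebras. By Proposition \ref{prop:beta}, $Y\models\beta$. A coded cone of $Y$ is an ultraproduct of cones $X^\nu$ of the factors, and we may assume that these are all coded. Let $\phi\in L$ have depth $d$. Let $j$ be a negative position of the cone, represented by negative positions $j_\nu$ on lines $\lambda_\nu$ of $X^\nu$. By Proposition \ref{prop:union}, the interval from $j_\nu-d$ to $j_\nu$ is covered by the dual frame of the $L$-algebra $\A_{\lambda_\nu}$. The ultraproduct of these dual frames validates $L$, and it covers the interval from $j-d$ to $j$. By \eqref{eq:cover}, $Y\models\phi^\sharp$.

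Conversely, suppose that $L^\sharp$ is elementarily determined, and let $\F$ be an ultraproduct of dual frames of $L$-algebras $\A^\nu$. The corresponding ultraproduct of the dual frames of the algebras $\HH(\A^\nu)$ validates $L^\sharp$. By Proposition \ref{prop:HA}(3), it is coded, and its principal line has a bijective cover by $\F$. By \eqref{eq:cover}, $\F\models L$.
\end{proof}

\begin{prop}\label{prop:inductive}
If $\phi$ is inductive, in particular if it is a Sahlqvist formula, then $\phi^\sharp$ has a first-order correspondent.
\end{prop}
\begin{proof}
Let $\phi$ have depth $d$, and let $j$ be a negative position of a coded poset. Consider the frame on $X_{j-d}\cup\dots\cup X_j$ in which $\Diamond_k$ is interpreted by $\bigcup_iQ_i^k$, and a new box $\blacksquare$ is interpreted by $\bigcup_iQ_i^0$. Obtain $\phi'$ from $\phi$ by replacing each occurrence of a variable $p$ at modal depth $e$ with $\blacksquare^{d-e}p$. The relations $Q_i^0$ are functions. So $[\phi]_{j-d}^d=X_{j-d}$ for all $V$ iff $\phi'$ is valid at every point of $X_{j-d}$.

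Inserting boxes immediately above variables preserves positive formulas, box-formulas and the dependency order. Hence $\phi'$ is inductive, and it has a local first-order correspondent \cite{GV06}. Together with Proposition \ref{prop:beta}(3), this gives the claim.
\end{proof}

For inequalities which are inductive with respect to an order-type, as in \cite{CPZ19}, the same proof applies. One inserts the diamond dual to $\blacksquare$ above the variables of type $\partial$, exactly as in the parametric GMT translations of that paper.

\section{Canonicity via simulation}\label{sec:canon}

\subsection{Transfer of canonicity}

\begin{theorem}[Canonicity via simulation]\label{thm:canonical}
Let $L$ be a normal modal logic and $\kappa$ an infinite cardinal. Then $L$ is $\kappa$-canonical iff $L^\sharp$ is. Hence $L$ is canonical iff $L^\sharp$ is, and a modal formula $\phi$ is canonical iff $\phi^\sharp$ is.
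\end{theorem}
\begin{proof}
Suppose that $L$ is $\kappa$-canonical, and let $X$ be the dual space of an $L^\sharp$-algebra of size at most $\kappa$. By Proposition \ref{prop:beta}, the Kripke frame underlying $X$ validates $\beta$. Let $\lambda$ be a negative line of a coded cone of $X$. By Proposition \ref{prop:union}, $\A_\lambda$ is an $L$-algebra of size at most $\kappa$. So $\lambda$ is covered by the $L$-frame $(\A_\lambda)_+$. Since \eqref{eq:cover} holds for arbitrary valuations, the Kripke frame underlying $X$ validates $\phi^\sharp$ for every $\phi\in L$.

Conversely, suppose that $L^\sharp$ is $\kappa$-canonical, and let $|\A|\leq\kappa$. Then $|\HH(\A)|\leq\kappa$, and the claim follows from this diagram:
\[
\begin{array}{lcl}
\A\models L&&\A^\delta\models L\\
\quad\Updownarrow\ \text{(Proposition \ref{prop:HA}(1))}&&\quad\Updownarrow\ \text{(Proposition \ref{prop:HA}(4))}\\
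\HH(\A)\models L^\sharp&\quad\Rightarrow\quad&\HH(\A)^\delta\models L^\sharp.
\end{array}
\]
The statement about formulas follows by Theorem \ref{thm:faithful}(1).
\end{proof}

\begin{cor}\label{cor:manyone}
The following sets are many-one equivalent:
\begin{enumerate}
\item the modal formulas $\phi$ such that $\K\oplus\phi$ is canonical;
\item the intuitionistic formulas $\alpha$ such that $\IPC+\alpha$ is canonical;
\item the unimodal formulas $\psi$ such that $\mathbf{S4}\oplus\psi$ is canonical.
\end{enumerate}
The same holds with `elementarily determined' in place of `canonical'.
\end{cor}
\begin{proof}
Theorems \ref{thm:canonical} and \ref{thm:elementary} reduce (1) to (2). The GMT translation $\tau$ reduces (2) to (3), for the following well-known reasons. An S4-algebra validates $\tau(\alpha)$ iff its algebra of open elements validates $\alpha$, and every Heyting algebra arises in this way. The skeleton of the dual frame of an S4-algebra is the dual frame of its algebra of open elements. A preorder validates $\tau(\alpha)$ iff its skeleton validates $\alpha$. Skeletons commute with ultraproducts, so Proposition \ref{prop:goldblatt} applies as well. Finally, (3) reduces to (1) by conjoining the axioms of S4 and the formulas $\Box_k\bot$ for $k>1$.
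\end{proof}

\subsection{A canonical intermediate logic with no canonical axiomatization}

Hodkinson and Venema \cite{HV05} found canonical modal logics which cannot be axiomatized by canonical formulas. We now transfer this phenomenon. The modal logic we use is a bimodal variant of Hughes's logic \cite{Hu90} (see also \cite{Ki15}), and the comparison of chromatic numbers follows \cite{HV05}. Let $n=2$, and for $s\geq1$ put
\[
\gamma_s:=\Box_2(p_1\vee\dots\vee p_s)\to\Diamond_2\bigvee_{j\leq s}(p_j\wedge\Diamond_1p_j),\qquad L_s:=\K\oplus\gamma_s.
\]
The logics $L_s$ increase with $s$. Let $L_\infty$ be their union. If $R_2$ is universal and $R_1$ is a graph, then $\gamma_s$ is valid iff the chromatic number of the graph exceeds $s$.

\begin{cor}\label{cor:barely}
The intermediate logic $L_\infty^\sharp$ is elementarily determined and canonical, but each of its axiomatizations contains infinitely many non-canonical formulas.
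\end{cor}
\begin{proof}
The logic $L_\infty$ is valid in the frames where each point has an $R_1$-reflexive $R_2$-successor. The dual frame of any $L_\infty$-algebra is of this kind. Otherwise some compact set $R_2[w]$ would be covered by finitely many clopen sets $a$ with $a\cap\Diamond_1a=\varnothing$, refuting some $\gamma_s$. So $L_\infty$ is elementarily determined and canonical, and hence so is $L_\infty^\sharp$.

Next, we show that for all $s,t\geq2$ there is an algebra $\A$ such that
\begin{equation}\label{eq:chromatic}
\A\models\gamma_s,\qquad\A^\delta\models\gamma_{t-1},\qquad\A^\delta\not\models\gamma_t.
\end{equation}
By \cite{LPS88}, there are finite graphs $G_1,G_2,\dots$ of uniformly bounded degree and of chromatic number greater than $s$, whose girths tend to infinity. Add to each of them a disjoint complete graph on $t$ vertices, and let $R_2$ be universal. Let $\A$ be a nonprincipal ultraproduct of the complex algebras. Then $\A\models\gamma_s$.

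Fix an odd number $l$. Since the degrees are bounded, the graphs $G_g$ can be partitioned into a fixed finite number of classes, within each of which distinct vertices are at distance greater than $l$. Once the girth exceeds $l$, each class $a$ satisfies $a\cap\Diamond_1^la=\varnothing$. This partition passes to $\A$. Hence the graph $\A_+$ is the disjoint union of a complete graph on $t$ vertices and a graph with no closed walk of odd length. Its chromatic number is $t$, and its relation $R_2$ is universal. This proves \eqref{eq:chromatic}.

Now suppose that $L_\infty^\sharp=\IPC+\alpha+\Sigma$, where the members of $\Sigma$ are canonical. By Theorem \ref{thm:faithful}, $L_\infty^\sharp=\bigcup_sL_s^\sharp$. Choose $t\geq2$ with $\alpha\in L_{t-1}^\sharp$. Choose a conjunction $\sigma$ of members of $\Sigma$ with $\gamma_t^\sharp\in\IPC+\alpha+\sigma$, and then $s\geq2$ with $\sigma\in L_s^\sharp$. Let $\A$ satisfy \eqref{eq:chromatic}. By Proposition \ref{prop:HA}, $\HH(\A)\models\sigma$ and $\HH(\A)^\delta\models\alpha$. Since $\sigma$ is canonical, $\HH(\A)^\delta\models\gamma_t^\sharp$. Therefore $\A^\delta\models\gamma_t$, a contradiction.
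\end{proof}

\section{Completeness via simulation}\label{sec:complete}

If $L$ is not canonical, then the poset underlying a coded Esakia space for $L^\sharp$ need not validate $L^\sharp$. In this section we repair it, by replacing the layers of each negative line with copies of a suitable $L$-frame.

\subsection{Replacing the negative lines}

Let $X$ be a coded Esakia space and $\lambda$ a negative line. The \emph{cells} of $\lambda$ are the sets $X_i$ with $i\in\lambda$, and the sets $E_i^k$ with $i,i+1\in\lambda$. For each cell $Z$ there is a continuous surjection $h_Z\colon(\A_\lambda)_+\to Z$. It is $h_i$ if $Z=X_i$, and it is $h_i$ followed by the function $X_i\to E_i^k$ if $Z=E_i^k$. For a family $\mathcal C$ of clopen subsets of $X$, put
\[
\mathcal C_\lambda:=\{h_Z^{-1}C\mid C\in\mathcal C,\ Z\text{ a cell of }\lambda\}\subseteq\A_\lambda.
\]

\begin{prop}\label{prop:replace}
Suppose that for each negative line $\lambda$ of $X$ we are given a modal frame $\F_\lambda$ and a map $f_\lambda\colon W_\lambda\to(\A_\lambda)_+$ such that, for all $a\in\mathcal C_\lambda$ and all $k$,
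\begin{equation}\label{eq:approx}
f_\lambda^{-1}\Diamond_ka=\Diamond_kf_\lambda^{-1}a,\qquad\text{and}\qquad f_\lambda^{-1}a\neq\varnothing\text{ if }a\neq\varnothing.
\end{equation}
Then there are a coded poset $Y$ and a map $g\colon Y\to X$, sending root to root, such that
\begin{enumerate}
\item each negative line of $Y$ has a bijective cover by some $\F_\lambda$;
\item $g^{-1}\dn C=\dn g^{-1}C$ for every $C\in\mathcal C$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a layer \emph{replaced} if it is a union of cells. A replaced layer $N$ has neighbours $N^-\prec N\prec N^+$ in its own line, and $N^-$ is again replaced.

The set $Y$ consists of the \emph{old} points, which are the points of $X$ lying in no cell, and the \emph{new} points $(Z,w)$, where $Z$ is a cell of a negative line $\lambda$ and $w\in W_\lambda$. Let $g$ be the identity on old points, and put $g(Z,w):=h_Z(f_\lambda(w))$.

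Two points are \emph{close} if both are new and their images lie in the same layer or in consecutive layers. We order close points as in $\PP(\F_\lambda)$. That is, distinct points over the same layer are incomparable, and \eqref{eq:adjacent} applies with $x_{i,w}=(X_i,w)$ and $e^k_{i,w}=(E_i^k,w)$. For points which are not close, we put $y\leq y'$ iff $g(y)\leq g(y')$. Note that distinct points with the same image are close.

\emph{Step 1: $Y$ is a poset.} Let $N$ be any layer of $X$, and put $N^*:=U(N)\cup(\up N\setminus N)$. This set is disjoint from $D(N)\cup N$. We claim:
\begin{enumerate}[label=(\alph*)]
\item if $g(y)\in D(N)$ and $g(y')\in N^*$, then $y<y'$;
\item if $g(y)\in N$, then $y<y'$ implies $g(y')\in N^*$, and $y'<y$ implies $g(y')\in D(N)$.
\end{enumerate}
In (a), condition (C5) gives $g(y)<g(y')$. The points are not close: if both images lie in layers, then $N$ is strictly between these layers. In (b), if the points are close, then $g(y')$ lies in $N^+\subseteq U(N)$ or in $N^-\subseteq D(N)$, respectively. If they are not close, then their images are strictly ordered in the same way. The claim follows because $N$ is an antichain and $D(N)\cup N$ is a down-set.

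Now let $y<y'<y''$. If $y'$ is new, then (b) and (a) give $y<y''$. If $y'$ is old, then $g(y)<y'<g(y'')$. For every replaced layer $N$, the set $N^-\cup N$ is convex and contains no old point. So $y$ and $y''$ are not close, and again $y<y''$. Thus $Y$ is a poset, with the same root as $X$.

\emph{Step 2: $Y$ is coded.} An old point is close to no point. Hence
\begin{equation}\label{eq:old}
g^{-1}\dn C=\dn g^{-1}C\quad\text{for every set $C$ of old points.}
\end{equation}
All points of $X$ outside $K_1$ are old. So the markers form a copy of $\M$ in $Y$, and $Y$ has the same steps and positions as $X$. By \eqref{eq:old}, the sets $K_u$, $D_i$, $X_i$ and $E_i^k$ of $Y$ are the preimages under $g$ of those of $X$. The preimage of a replaced layer is an antichain by construction, and the other layers are unchanged. Therefore (C1), (C3) and (C4) hold in $Y$. Condition (C5) follows from (a) and (b).

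For (C2), only $K_1$ needs attention. Let $y$ be a new point over $N$. By (a), applied to $N^-$ and to $N^+$, every point of the tower of $Y$ which is incomparable with $y$ lies over $N^-\cup N\cup N^+$. These points lie in three antichains, so they contain no four-element chain. Hence a copy of $\mathbf4+\mathbf4$ in the tower of $Y$ would consist of old points, contradicting (C2) in $X$.

On lines which are not negative, (C6) and (C7) involve only old points. On a negative line $\lambda$, the maps $w\mapsto(X_i,w)$ form a bijective cover by $\F_\lambda$, and (C6) holds by \eqref{eq:adjacent}. For (C7), we claim that the $S_i$-successors of $(X_i,w)$ in $Y$ are those of $h_i(f_\lambda(w))$ in $X$. This is clear if $E_i$ is not replaced. Otherwise, $(X_i,w)$ sees exactly one point over $E_i^0$, and $g$ sends it to the only point of $E_i^0$ seen by $h_i(f_\lambda(w))$, which gives the claim. By (C7) in $X$, this set of successors does not depend on $i\in\lambda$. So $Y$ is coded and (1) holds.

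\emph{Step 3: proof of (2).} Both sides of (2) preserve unions in $C$. In view of \eqref{eq:old}, it suffices to show that, for $C\in\mathcal C$, a cell $Z$ of a line $\lambda$, and $y\in Y$,
\begin{equation}\label{eq:goal}
g(y)\in\dn(C\cap Z)\quad\text{iff}\quad y\in\dn g^{-1}(C\cap Z).
\end{equation}
Let $N$ be the layer containing $Z$, and put $a:=h_Z^{-1}C$ and $f:=f_\lambda$. Then $g^{-1}(C\cap Z)=\{Z\}\times f^{-1}a$. Both sides of \eqref{eq:goal} fail unless $g(y)\in D(N)\cup N$; for the right-hand side this follows from (b). Four cases remain.
\begin{itemize}
\item If $g(y)\in N$, then both sides say that $g(y)\in C\cap Z$.
\item If $g(y)\in D(N^-)$, then $g(y)$ sees all of $Z$, and $y$ sees all of $g^{-1}Z$. Since $h_Z$ is onto, the two sides say that $a\neq\varnothing$ and that $f^{-1}a\neq\varnothing$. These are equivalent by \eqref{eq:approx}.
\item If $Z=E_i^k$ and $y=(X_i,w)$, then $y$ sees only $(Z,w)$ in $g^{-1}Z$, and $g(y)$ sees only $g(Z,w)$ in $Z$. Both sides say that $f(w)\in a$.
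\item If $Z=X_{i+1}$ and $y=(E_i^k,w)$, then the points of $Z$ seen by $g(y)$ form the set $Q_i^k[h_i(f(w))]=h_{i+1}[R_k[f(w)]]$. So the two sides say that $f(w)\in\Diamond_ka$ and that $w\in\Diamond_kf^{-1}a$. These are equivalent by \eqref{eq:approx}.\qedhere
\end{itemize}
\end{proof}

\subsection{Transfer of completeness}

\begin{theorem}[Completeness via simulation]\label{thm:complete}
Let $L$ be a normal modal logic.
\begin{enumerate}
\item $L$ is globally Kripke complete iff $L^\sharp$ is Kripke complete.
\item $L$ is strongly complete iff $L^\sharp$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
If all frames $\F_\lambda$ in Proposition \ref{prop:replace} validate $L$, then $Y\models L^\sharp$, by \eqref{eq:cover}. We use this in both parts.

(1) Suppose that $L$ is globally Kripke complete and that $\alpha\notin L^\sharp$. Then $\alpha$ fails at the root of a rooted Esakia space $X\models L^\sharp$, under an admissible valuation $V$. If $X$ is blank, then its underlying poset validates $L^\sharp$, and we are done. So let $X$ be coded. Let $\mathcal C$ consist of the sets $U\setminus U'$, where each of $U,U'$ is $X$ or the truth set of a subformula of $\alpha$.

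Fix a negative line $\lambda$. By (C5), an up-set which meets a layer of $\lambda$ contains all layers of $\lambda$ which are at least two places higher. So all but two of these layers are contained in the up-set or disjoint from it. Hence $\mathcal C_\lambda$ is finite. Let $B$ be the finite Boolean subalgebra of $\A_\lambda$ generated by the elements $\Diamond_ka$ with $a\in\mathcal C_\lambda$ and $0\leq k\leq n$. Take variables $p_b$ for $b\in B$, and let $\chi$ be the conjunction of the formulas
\[
p_{b\wedge b'}\leftrightarrow(p_b\wedge p_{b'}),\qquad p_{\neg b}\leftrightarrow\neg p_b,\qquad p_{\Diamond_ka}\leftrightarrow\Diamond_kp_a,
\]
for $b,b'\in B$, $a\in\mathcal C_\lambda$ and $1\leq k\leq n$. The $L$-algebra $\A_\lambda$ shows that $\chi\nvdash_L\neg p_b$ for each nonzero $b\in B$. Choose models on $L$-frames witnessing this, and take their disjoint union. We obtain an $L$-frame $\F_\lambda$ and a Boolean embedding $e\colon B\to\F_\lambda^+$ such that $e(\Diamond_ka)=\Diamond_ke(a)$ for $a\in\mathcal C_\lambda$. Let $f_\lambda(w)$ be any point of the atom $b$ of $B$ with $w\in e(b)$. Then $f_\lambda^{-1}$ agrees with $e$ on $B$, so \eqref{eq:approx} holds.

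Let $Y$ and $g$ be given by Proposition \ref{prop:replace}. By item (2) of that proposition, the sets $g^{-1}V(p)$ are up-sets. By the same item and \eqref{eq:gmt}, the truth set of each subformula of $\alpha$ under this valuation is the preimage of its truth set in $X$. So $\alpha$ fails at the root of the $L^\sharp$-frame $Y$.

Conversely, suppose that $L^\sharp$ is Kripke complete and that $\chi\nvdash_L\psi$. By Theorem \ref{thm:faithful}, $(\chi/\psi)^\flat$ fails in a Kripke frame for $L^\sharp$. So the sentence defining it fails in some cone $X$, which must be coded. By Proposition \ref{prop:intersection}, $\B(X)$ is the complex algebra of an $L$-frame, and it witnesses $\chi\nvdash_L\psi$.

(2) Suppose that $L$ is strongly complete. An $L^\sharp$-algebra embeds into the product of the algebras of the cones of its dual space, and frames are closed under disjoint unions. So it suffices to embed the algebra of a rooted Esakia space $X\models L^\sharp$. If $X$ is blank, we use its underlying poset. If $X$ is coded, let $\mathcal C$ consist of all clopen sets. For each negative line $\lambda$, take an embedding $e\colon\A_\lambda\to\F_\lambda^+$ with $\F_\lambda\models L$, and put $f_\lambda(w):=\{a\mid w\in e(a)\}$. Then \eqref{eq:approx} holds. By Proposition \ref{prop:replace} and \eqref{eq:gmt}, $g^{-1}$ is a Heyting homomorphism from the clopen up-sets of $X$ to the up-sets of $Y$. If $g^{-1}U=Y$, then $U$ contains the root, and so $U=X$. Hence $g^{-1}$ is injective.

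Conversely, suppose that $L^\sharp$ is strongly complete, and let $\A$ be an $L$-algebra. Take an embedding $e$ of $\HH(\A)$ into the complex algebra of a Kripke frame $X\models L^\sharp$. The complement $U$ of the root of $\PP(\A)$ is the greatest element of $\HH(\A)$ other than $\top$. So $e$ remains injective when we restrict to the cone of a point outside $e(U)$, and we may assume that $X$ is rooted.

Extend $e$ to admissible sets as in Section \ref{ssec:general}. It commutes with all terms. So $X$ contains an $\M$-pattern and is coded, and $e$ matches the sets attached to the positions of the two principal lines. For $a\in\A$, put $\ell_a:=\{\ell_w\mid w\in a\}$ and $\theta(a):=\widetilde{e(\ell_a)}\in\B(X)$. For any formula $\chi(p_1,\dots,p_r)$ of depth $d$ and any $a_1,\dots,a_r\in\A$,
\begin{center}
\begin{tabular}{rll}
&$\chi(a_1,\dots,a_r)=\top$ in $\A$&\\
iff&$[\chi]_0^d=X_0$ in $\PP(\A)$ under $p_s\mapsto\dia{S_d}\ell_{a_s}$&(Lemma \ref{lem:standard})\\
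iff&$[\chi]_0^d=X_0$ in $X$ under $p_s\mapsto\dia{S_d}e(\ell_{a_s})$&($e$ is an embedding)\\
iff&$\chi(\theta(a_1),\dots,\theta(a_r))=\top$ in $\B(X)$&(Proposition \ref{prop:intersection}(3)).
\end{tabular}
\end{center}
Thus $\theta$ is an embedding of modal algebras. By Proposition \ref{prop:intersection}, $\B(X)$ is the complex algebra of an $L$-frame.
\end{proof}

\section{Conclusions and further directions}\label{sec:conclusions}

\subsection*{Contributions.}
We have embedded the normal modal logics with finitely many unary modalities into the intermediate logics, by a computable translation of axioms. The embedding preserves and reflects canonicity, $\kappa$-canonicity, elementary determination, strong completeness, global Kripke completeness and finite axiomatizability. So every combination of these properties and their negations which occurs among modal logics also occurs among intermediate logics. The results of \cite{CPZ19} derive non-classical Sahlqvist theory from classical Sahlqvist theory. The present results show that, for the general problem of canonicity, the reduction goes both ways, already in the signature of Heyting algebras.

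\subsection*{Limits of the transfer.}
The finite model property is not preserved. Coded posets are infinite, so every finite frame for $L^\sharp$ validates $\bot^\sharp$, and this formula is not in $L^\sharp$ when $L$ is consistent. Kripke completeness of $L^\sharp$ corresponds to global completeness of $L$, so Theorem \ref{thm:complete} says nothing positive about logics which are complete only locally. We have proved the preservation of first-order definability only for inductive axioms. Finally, unlike \cite{KW99}, we do not claim that the image of the embedding is an interval.

\subsection*{Further directions.}
By Theorem \ref{thm:faithful}, if $L^\sharp$ is decidable then so is $\vdash_L$. We do not know whether the converse holds. Proving it would require an analysis of the parts of a coded frame which (C1)--(C7) leave unconstrained. Another question is syntactic. For inductive $\phi$, the formula $\phi^\sharp$ is canonical and first-order definable. Can the simulation be arranged so that $\phi^\sharp$ is itself a conjunction of inductive intuitionistic formulas?

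\end{document}
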